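\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\hexagon}{%
 \draw (0,-1.2) node[below]{\tiny 123} -- (-1,-.6) node[left]{\tiny 213}
 -- (-1,.6) node[left]{\tiny 231} -- (0,1.2) node[above]{\tiny 321}
 -- (1,.6) node[right]{\tiny 312} -- (1,-.6) node[right]{\tiny 132} -- cycle;}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
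\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\pagestyle{plain}
\title{Totally Nonnegative Chow Quotients of Flag and Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many spaces of configurations are spaces of torus orbits in a homogeneous
space. For instance, general configurations of $n$ points in $\PP^{k-1}$
correspond to general orbits of the diagonal torus in the Grassmannian
$\Gr(k,n)$. Such an orbit space has a preferred compactification, the Chow
quotient (\cite{KSZ1}, \cite{Ka}), in which an orbit closure is allowed to
break into several pieces. The way it breaks is recorded by a subdivision of
the moment polytope. For $k=2$ one obtains $\overline{M}_{0,n}$.

For $k>2$ the boundary is much worse. Its strata have arbitrarily bad
singularities as $n$ grows (\cite{La}, \cite{KT}), and there is no workable
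description of the subdivisions that occur. Arkani-Hamed, Lam and Spradlin
\cite{ALS} found that these difficulties disappear on the closure of the
totally positive configurations. They proved that this \emph{nonnegative
part} of the Chow quotient of $\Gr(k,n)$ is homeomorphic to a convex
polytope, whose faces correspond to the regular subdivisions of the
hypersimplex into positroid polytopes.

Total positivity makes sense for every flag variety \cite{Lu}, so one wants
to know whether their theorem holds there too. To our knowledge this has been
open even for complete flags in $\C^n$. In that case the tropical side of the
question is understood, by the work of Joswig--Loho--Luber--Olarte
\cite{JLLO}, Boretsky \cite{Bo} and Boretsky--Eur--Williams \cite{BEW} on
subdivisions of the permutohedron into Bruhat interval polytopes. Particular
subdivisions of permutohedra are obtained from degenerations in \cite{KSS},
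and the complex Chow quotients of flag varieties are studied in \cite{SO} and
\cite{BBS}.

The purpose of this paper is to settle the question for the complete flag
variety $G/B$ of every semisimple group, and for all of its Schubert
varieties. We prove that \emph{the nonnegative part of the Chow quotient is
homeomorphic to an explicit polytope, with strata going to faces} (Theorem
\ref{thm:top}). This comes from a stronger, algebraic statement: \emph{a
Zariski open neighborhood of the nonnegative part in the normalized Chow
quotient is isomorphic to an open subset of a projective toric variety}
(Theorem \ref{thm:toric}). We also show that for a general partial flag
variety the strata are \emph{not} the faces of a polytope (Theorem
\ref{thm:partial}).

The main ideas can be seen in the smallest case, which we now go through
informally. Let $G=\SL_3$. A flag has Pl\"ucker coordinates $[x_1:x_2:x_3]$
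and $[x_{12}:x_{13}:x_{23}]$, subject to
$$x_2x_{13}=x_1x_{23}+x_3x_{12}.$$
General torus orbits are separated by $z=x_1x_{23}/(x_2x_{13})$, and the Chow
quotient is the projective $z$-line. The moment polytope is a hexagon whose
vertices are the permutations $abc$. To the vertex $abc$ belongs the
coordinate $p_{abc}=x_ax_{\{a,b\}}$. The orbit closure breaks at three values
of $z$. (See Figure 1.)
\begin{itemize}
\item At $z=0$ the pieces are $x_1=0$ and $x_{23}=0$. The hexagon is cut
along the diagonal from $213$ to $312$.
\item At $z=1$ the pieces are $x_3=0$ and $x_{12}=0$. The cut runs from $132$
to $231$.
\item At $z=\infty$ the pieces are $x_2=0$ and $x_{13}=0$. The cut runs from
$123$ to $321$.
\end{itemize}
The totally positive flags are those with all coordinates positive. They fill
the interval $0<z<1$, so the nonnegative part is the segment $[0,1]$.

\bigskip
\begin{center}
\begin{tikzpicture}[scale=.9]
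\begin{scope}\hexagon \draw[thick] (-1,-.6)--(1,.6);
\node at (0,-2.1) {$z=0$};\end{scope}
\begin{scope}[xshift=4.4cm]\hexagon \draw[thick] (1,-.6)--(-1,.6);
\node at (0,-2.1) {$z=1$};\end{scope}
\begin{scope}[xshift=8.8cm]\hexagon \draw[thick,dashed] (0,-1.2)--(0,1.2);
\node at (0,-2.1) {$z=\infty$};\end{scope}
\end{tikzpicture}

Figure 1. Three Ways to Cut a Hexagon
\end{center}
\bigskip

Why is the third cut missing from the nonnegative part? Take the positive
curve $[t:1+t:1]$, $[1:1:1]$. As $t\to0$ it tends to a flag with $x_1=0$. If
we first apply the torus element $\operatorname{diag}(t^{-1},1,1)$, it tends
instead to a flag with $x_{23}=0$. Thus each piece is reached by a positive
translate of the curve, and so contains a nonnegative flag. The nonzero
coordinates of a nonnegative flag always form an interval in the Bruhat
order. In particular, the two ends of a cut must form such an interval, and
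$\{123,321\}$ does not. The same reasoning applies in general (Lemma
\ref{lem:limit}).

Next, the four coordinates along the left side of the hexagon already
determine the flag. If $y_1,y_2,y_3$ are $p_{213},p_{231},p_{321}$ divided by
$p_{123}$, then
$$p_{132}/p_{123}=y_1^{-2}y_2+y_2^{-1}y_3,\qquad
p_{312}/p_{123}=y_1^{-1}y_3+y_1y_2^{-2}y_3^2 .$$
Along a positive curve, the orders of vanishing on the left side therefore
determine those on the right side. It turns out that this is a purely convex
phenomenon, which holds for any polygon cut only between consecutive levels
(Lemma \ref{lem:polygon}). By moving a monotone path across the
two-dimensional faces of the moment polytope, we deduce that a height
function with no forbidden cut is determined by its values along one reduced
word (Theorem \ref{thm:rigid}). This rigidity replaces the three-term
Pl\"ucker relations used for Grassmannians, and it treats all Lie types and
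all Schubert varieties at once. It shows that the allowed subdivisions
assemble into the normal fan of a polytope, and it identifies the part of the
Chow quotient lying over them.

Some of our tools have a history. Reaching all the pieces of a limit cycle by
translating a curve before passing to the limit is the
perturbing-translating-specializing method of Hu \cite[\S 3.6]{Hu}, who
traces it to Neretin. Fans defined by positive parametrizations go back to
Speyer and Williams \cite{SW}, and the comparison of the Chow quotient with
the toric variety of such a fan is the strategy of \cite{ALS}. The reduction
to two-dimensional faces appears in Kamnitzer's work on MV polytopes
\cite{Kam} and in \cite{JLLO}. For $\SL_n/B$, the description of the height
functions in Proposition \ref{prop:graph} is due to \cite{JLLO}, \cite{Bo}
and \cite{BEW}.

\section{Total Positivity and Chow Quotient}

\subsection{Extremal coordinates}
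Let $G$ be a simply connected semisimple complex group with a pinning. We
write $B,B^-$ for the opposite Borel subgroups, $T=B\cap B^-$ for the maximal
torus, and $U^-$ for the unipotent radical of $B^-$. The Weyl group $W$ has
identity $e$, length function $\ell$ and Bruhat order $\le$. Let $\rho$ be
the sum of the fundamental weights $\omega_i$. We embed $G/B$ in $\PP(V)$,
where $V$ is the irreducible module of highest weight $\rho$.

For $u\in W$, let $p_u\in V^*$ be the coordinate along the weight line
$V_{u\rho}$. We normalize it so that, in terms of the generalized minors of
\cite{FZ},
$$p_u(gv_\rho)=\prod_i\Delta_{u\omega_i,\omega_i}(g),$$
where $v_\rho$ is a highest weight vector. The \emph{support} of $x\in G/B$
is
$$\supp(x)=\{u\in W\mid p_u(x)\ne0\}.$$
On the cell $BuB/B$, the coordinate $p_u$ has no zero, and $p_{u'}$ vanishes
unless $u'\le u$.

Fix $w\ne e$ in $W$, and put
$$X=\overline{BwB/B},\qquad m=\ell(w),\qquad A=\{u\in W\mid u\le w\}.$$
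For the longest element, $X=G/B$. By the above, the $p_u$ with $u\in A$ have
no common zero on $X$, so they define a finite equivariant morphism
$$p:X\to\PP^A .$$
We identify $u\in A$ with the weight $u\rho$. These weights lie on a sphere,
so each of them is a vertex of the moment polytope $\Pi=\conv(A)$. Let
$r=\dim\Pi$, and let $X^\circ\subset X$ be the open set of points with
support $A$.

\subsection{The nonnegative flag variety}
Lusztig's nonnegative part $(G/B)_{\ge0}$ is the closure of the set of
totally positive flags \cite{Lu}. For $v\le u$, its intersection with
$B^-vB/B\cap BuB/B$ is a cell $\cR_{v,u}$ of dimension $\ell(u)-\ell(v)$, and
these cells partition $(G/B)_{\ge0}$ \cite{Ri1}. We put $X_{>0}=\cR_{e,w}$.
Two facts from the theory will be needed.

\begin{prop}[{\cite[\S 7]{TW}}; see also \cite{BH}]\label{prop:support}
If $x\in\cR_{v,u}$, then $\supp(x)$ is the Bruhat interval $[v,u]$, and the
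ratios of the nonzero coordinates $p_{u'}(x)$ are positive.
\end{prop}

Fix a reduced word $w=s_{i_1}\cdots s_{i_m}$. Put
$u_k=s_{i_1}\cdots s_{i_k}$, so that $u_0=e$ and $u_m=w$, and let
$y_k=p_{u_k}/p_e$.

\begin{prop}[{\cite[Theorem 1.11]{FZ}, \cite[Lemma 2.12]{BFZ}}]
\label{prop:chart}
The map $y=(y_1,\dots,y_m)$ is an isomorphism from the open set
$\{x\in X\mid p_{u_k}(x)\neq0,\ 0\le k\le m\}$ onto $(\C^*)^m$. It carries
$X_{>0}$ onto $\R_{>0}^m$.
\end{prop}

The references state this on the double Bruhat cell $BwB\cap B^-$, for the
minors $\Delta_{\omega_i,\omega_i}$ and
$\Delta_{u_k\omega_{i_k},\omega_{i_k}}$. To pass to our form, restrict to
$U^-$, where $\Delta_{\omega_i,\omega_i}=1$, and note that
$$p_{u_k}/p_{u_{k-1}}=\Delta_{u_k\omega_{i_k},\omega_{i_k}}/
\Delta_{u_{k-1}\omega_{i_k},\omega_{i_k}}.$$
So the two sets of coordinates differ by an invertible monomial change.

It follows that for each $u\in A$,
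$$f_u=p_u/p_e$$
is a Laurent polynomial in $y$ which is positive on $\R_{>0}^m$. Each of its
monomials has $T$-weight $u\rho-\rho$. Of course, $f_e=1$ and $f_{u_k}=y_k$.
It also follows that $p$ is injective on $X^\circ$. Hence the orbits in
$X^\circ$ have dimension $r$, and so does the image $\overline T$ of $T$ in
$(\C^*)^m$.

\subsection{Regular subdivisions}\label{sec:sub}
The reference here is \cite[Chapter 7]{GKZ}. A function $h\in\R^A$ defines a
\emph{regular subdivision} $\cS(h)$ of $\Pi$. Its cells are the subsets of
$A$ on which $h(u)+\langle u\rho,\eta\rangle$ attains its minimum, for the
various real cocharacters $\eta$ of $T$. Cells of all dimensions are
included, and we identify a cell with its convex hull. The subdivision
induced on a face of $\Pi$ is defined by the restriction of $h$.

The functions $h$ with $\cS(h)=\cS$ form the relative interior of a rational
polyhedral cone $C_\cS$. These cones make up the \emph{secondary fan}. The
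faces of $C_\cS$ correspond to the regular coarsenings of $\cS$, and the
smallest cone consists of the affine functions.

For a regular triangulation $\cT$, let $\varphi_\cT(u)$ be the total
normalized volume of the maximal simplices of $\cT$ containing $u$. Since
every $u\in A$ is a vertex of $\Pi$, we have $\varphi_\cT(u)>0$. Moreover,
\begin{equation}\label{eq:gkz}
h\in C_\cT\iff
\langle\varphi_\cT,h\rangle=\min_{\cT'}\langle\varphi_{\cT'},h\rangle,
\end{equation}
where $\cT'$ runs over the regular triangulations.

\begin{defn}
A \emph{Bruhat subdivision} is a regular subdivision of $\Pi$ all of whose
cells are intervals in the Bruhat order.
\end{defn}

An edge of a Bruhat subdivision is an interval with two elements, that is, a
\emph{cover} of the Bruhat order.

\subsection{Definition of the nonnegative Chow quotient}

\begin{lem}\label{lem:cont}
The varieties $\overline{Tx}$, $x\in X^\circ$, all have the same degree. The
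map $x\mapsto[\overline{Tx}]$ from $X^\circ$ to the Chow variety of $\PP(V)$
is continuous.
\end{lem}

\begin{proof}
On $\overline{Tx}$, the map $p$ is a linear projection without base points,
and it is birational onto $\overline{Tp(x)}$. So these two varieties have the
same degree. The varieties $\overline{Tp(x)}$ are translates of one another
by diagonal matrices, which proves the first statement. If $x_n\to x$ in
$X^\circ$, then any limit of the cycles $[\overline{Tx_n}]$ contains
$\overline{Tx}$ and has the same degree, so it equals $[\overline{Tx}]$. The
Chow variety is compact, and continuity follows.
\end{proof}

\begin{defn}
The \emph{Chow quotient} $\Ch(X)$ is the closure of
$\{[\overline{Tx}]\mid x\in X^\circ\}$ in the Chow variety. Its
\emph{nonnegative part} $\Ch(X)_{\ge0}$ is the closure, in the classical
topology, of $\{[\overline{Tx}]\mid x\in X_{>0}\}$.
\end{defn}

By the lemma, $\Ch(X)$ is Kapranov's Chow quotient \cite{Ka}. It is a
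projective variety birational to $X^\circ/T$. For $q\in\Ch(X)$, we write
$|q|\subset X$ for the union of the components of the cycle $q$, and put
$$\cS(q)=\{\supp(x)\mid x\in|q|\}.$$
This is a regular subdivision of $\Pi$, as we recall in Lemma \ref{lem:pi}.
The \emph{strata} of $\Ch(X)$ and of $\Ch(X)_{\ge0}$ are the sets on which
$\cS(q)$ is constant.

\section{Nonnegative Chow Quotient: combinatorial approach}

\subsection{Limits of positive curves}
For $c\in\R_{>0}^m$ and $\xi\in\R^m$, consider the curve $x(t)$, $t>0$, in
$X_{>0}$ with coordinates
$$y=ct^\xi=(c_1t^{\xi_1},\dots,c_mt^{\xi_m}).$$
Each $f_u(ct^\xi)$ is a finite combination of real powers of $t$, and it is
positive. Let $h_{c,\xi}(u)$ be the smallest exponent that occurs in it with
a nonzero coefficient. That coefficient is positive.

\begin{lem}\label{lem:limit}
$\cS(h_{c,\xi})$ is a Bruhat subdivision.
\end{lem}

\begin{proof}
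Take a cell, say the set where $h_{c,\xi}(u)+\langle u\rho,\eta\rangle$ is
smallest. The translated curve $t^\eta\cdot x(t)$ still lies in $X_{>0}$. Its
image in $\PP^A$ has coordinates
$t^{\langle u\rho,\eta\rangle}f_u(ct^\xi)$, so it converges as $t\to0$ to a
point whose nonzero coordinates are indexed by the given cell. Hence any
limit point of $t^\eta\cdot x(t)$ is a point of $(G/B)_{\ge0}$ whose support
is that cell. Now apply Proposition \ref{prop:support}.
\end{proof}

Taking $\xi=0$, we see that the edges of $\Pi$ itself are covers.

\subsection{A maximum principle on polygons}

\begin{lem}\label{lem:polygon}
Let the boundary of a convex polygon consist of two edge paths
$a_0,\dots,a_k$ and $b_0,\dots,b_k$, with $a_0=b_0$, $a_k=b_k$ and $k\ge2$.
Let $h$ and $h'$ be functions on its vertices such that every diagonal
occurring in $\cS(h)$ or $\cS(h')$ has the form $a_ib_{i+1}$ or $a_{i+1}b_i$.
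If $h(a_i)=h'(a_i)$ for all $i$, then $h=h'$.
\end{lem}

\begin{proof}
For $1\le i\le k-2$, the diagonals $a_ib_{i+1}$ and $a_{i+1}b_i$ cross each
other, and they cross none of the allowed diagonals with another index. So
$\cS(h')$ can be refined to a dissection that uses exactly one diagonal for
each $i$. Its regions are quadrilaterals $D_1,\dots,D_{k-1}$. The vertices of
$D_i$ are $a_i$, $b_i$, an \emph{upper} vertex in $\{a_{i+1},b_{i+1}\}$, and
a \emph{lower} vertex in $\{a_{i-1},b_{i-1}\}$. Observe that if $i<k-1$ and
the upper vertex of $D_i$ is $b_{i+1}$, then the lower vertex of $D_{i+1}$ is
$a_i$.

Since $D_i$ lies in a cell of $\cS(h')$, there is an affine function $L_i'$
with $L_i'\le h'$ at all vertices and $L_i'=h'$ at those of $D_i$. The same
construction for $h$ gives an affine function $L_i\le h$ with equality at
$a_i$ and $b_i$. Put $g=h-h'$ and $M_i=L_i-L_i'$. Then
$$M_i(a_i)=0,\qquad M_i(b_i)=g(b_i),\qquad
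M_i\le g\ \text{ at the vertices of }D_i .$$
Suppose that $g(b_i)>0$. Then $M_i$ is positive at the point where the two
diagonals of $D_i$ cross. Hence $M_i$, and therefore $g$, is positive at the
upper or at the lower vertex of $D_i$.

Now let $i$ be the smallest index with $g(b_i)>0$, if there is one. Then $g$
is not positive at the lower vertex of $D_i$. Since $g$ vanishes on the path
$a_0,\dots,a_k$, the upper vertex must be $b_{i+1}$, with $g(b_{i+1})>0$ and
$i+1<k$. The lower vertex of $D_{i+1}$ is then $a_i$, where $g$ vanishes, so
the argument can be repeated. It leads to $g(b_k)>0$, which is absurd. Thus
$g\le0$, and by symmetry $g=0$.
\end{proof}

\subsection{Rigidity along a reduced word}

\begin{thm}\label{thm:rigid}
Let $h,h'\in\R^A$, and suppose that all edges of $\cS(h)$ and $\cS(h')$ are
covers. If $h(u_k)=h'(u_k)$ for $0\le k\le m$, then $h=h'$.
\end{thm}

\begin{proof}
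If $u<u'$ is a cover, then $u\rho-u'\rho$ is a positive multiple of a
positive root. So a linear function that is negative on the simple roots
orients every edge of $\Pi$ upward in the Bruhat order. Each face of $\Pi$
therefore has one source and one sink, those of $\Pi$ being $e$ and $w$, and
every vertex lies on a directed path from $e$ to $w$. The sequence
$u_0,\dots,u_m$ is such a path, because its consecutive terms span edges of
$\conv(W\rho)$.

The boundary of a two-dimensional face consists of two directed paths from
its source to its sink, which we call its \emph{sides}. To \emph{flip} a
directed path that contains one side is to replace that side by the other.
Both sides are chains of covers, so they have the same length. Write them as
$a_0,\dots,a_k$ and $b_0,\dots,b_k$, so that
$\ell(a_i)=\ell(b_i)=\ell(a_0)+i$. A diagonal which is a cover must then have
the form $a_ib_{i+1}$ or $a_{i+1}b_i$. By Lemma \ref{lem:polygon}, if $h$ and
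$h'$ agree on a directed path, they agree on any flip of it.

It remains to see that any two directed paths from a vertex $v$ to $w$ are
connected by flips. This is well known (cf.\ \cite{BKS}), and we recall the
proof, by descending induction on $\ell(v)$. If the paths start with the same
edge, the induction hypothesis applies. Suppose next that their first edges
are distinct and lie in a common two-dimensional face. This face has source
$v$. Prolong its two sides by one and the same directed path to $w$. The
resulting paths differ by a flip, and by the first case they are connected to
the given ones. In general, the edges leaving $v$ correspond to the vertices
of the vertex figure of $\Pi$ at $v$ that lie in an open half-space. These
vertices span a connected subgraph, whose edges are two-dimensional faces of
$\Pi$. So the general case follows from the second.
\end{proof}

\subsection{The fan of Bruhat subdivisions}\label{sec:fan}
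Let $\Newt(f_u)\subset\R^m$ be the Newton polytope of $f_u$. Define
$\phi:\R^m\to\R^A$ and $\lambda:\R^A\to\R^m$ by
$$\phi_u(\xi)=\min_{\mu\in\Newt(f_u)}\langle\mu,\xi\rangle,\qquad
\lambda(h)=\big(h(u_k)-h(e)\big)_{1\le k\le m}.$$
The map $\lambda$ is linear, each $\phi_u$ is concave and piecewise linear,
and $\lambda\circ\phi$ is the identity.

\begin{prop}\label{prop:graph}
We have $h_{c,\xi}=\phi(\xi)$ for all $c\in\R^m_{>0}$ and $\xi\in\R^m$.
Moreover, for $h\in\R^A$ the following are equivalent:
\begin{enumerate}
\item $\cS(h)$ is a Bruhat subdivision;
\item all edges of $\cS(h)$ are covers;
\item $h=\phi(\lambda(h))+h(e)$.
\end{enumerate}
\end{prop}

\begin{proof}
The values of $h_{c,\xi}$ at $u_0,\dots,u_m$ are $0,\xi_1,\dots,\xi_m$. By
Lemma \ref{lem:limit} and Theorem \ref{thm:rigid}, $h_{c,\xi}$ is therefore
independent of $c$. For general $c$, the terms of lowest order in
$f_u(ct^\xi)$ do not cancel, so $h_{c,\xi}=\phi(\xi)$. In particular
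$\cS(\phi(\xi))$ is a Bruhat subdivision, and (3) implies (1). Clearly (1)
implies (2). Finally, the two sides of (3) agree at $u_0,\dots,u_m$, so (2)
implies (3) by Theorem \ref{thm:rigid}.
\end{proof}

\begin{defn}
With $\cT$ running over the regular triangulations of $\Pi$, put
$$P=\conv\bigcup_\cT\ \sum_{u\in A}\varphi_\cT(u)\Newt(f_u)\ \subset\R^m,$$
where the sum is a Minkowski sum. For a Bruhat subdivision $\cS$, put
$\sigma_\cS=\lambda(C_\cS)$.
\end{defn}

\begin{thm}\label{thm:fan}
The cones $\sigma_\cS$ form the inner normal fan of $P$, and $\dim P=m-r$.
The map $\phi$ is linear on $\sigma_\cS$ and sends its relative interior into
that of $C_\cS$. Thus the faces of $P$ correspond bijectively to the Bruhat
subdivisions, smaller faces to finer subdivisions.
\end{thm}

\begin{proof}
Let $H$ be the set of all $h$ for which $\cS(h)$ is a Bruhat subdivision. By
Proposition \ref{prop:graph}(3), $H$ is closed. Hence it is the support of a
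subfan of the secondary fan. By the same proposition, the linear map
$\lambda$ induces a bijection from $H$ modulo constants onto $\R^m$, with
inverse $\phi$. So the $\sigma_\cS$ form a complete fan $\Sigma$ with the
same face relations, and $\phi$ has the stated properties. The smallest cone
of $\Sigma$ is the image of the affine functions. This is the space of real
cocharacters of $\overline T$, which has dimension $r$.

The support function of $P$ is
$$\Psi(\xi)=\min_{\mu\in P}\langle\mu,\xi\rangle
=\min_\cT\langle\varphi_\cT,\phi(\xi)\rangle .$$
By \eqref{eq:gkz}, it is linear on each $\sigma_\cS$. So $\Sigma$ refines the
normal fan of $P$. To prove equality, it suffices to show that two vectors
$\xi,\xi'$ with $\Psi(\xi+\xi')=\Psi(\xi)+\Psi(\xi')$ lie in a common cone of
$\Sigma$. Choose $\cT$ attaining the minimum for $\xi+\xi'$. Since the
$\phi_u$ are concave,
$$\Psi(\xi+\xi')=\langle\varphi_\cT,\phi(\xi+\xi')\rangle
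\ge\langle\varphi_\cT,\phi(\xi)\rangle+\langle\varphi_\cT,\phi(\xi')\rangle
\ge\Psi(\xi)+\Psi(\xi').$$
Both inequalities must be equalities. As all $\varphi_\cT(u)$ are positive,
the first gives $\phi(\xi+\xi')=\phi(\xi)+\phi(\xi')$. The second shows that
$\phi(\xi)$ and $\phi(\xi')$ lie in $C_\cT$. The smallest face of $C_\cT$
containing their sum is $C_\cS$ for the Bruhat subdivision
$\cS=\cS(\phi(\xi+\xi'))$, and this face contains both summands. Hence
$\xi,\xi'\in\sigma_\cS$.
\end{proof}

\begin{rem}
The polytope $P$ depends on the reduced word. By the theorem, its
combinatorial type depends only on $w$.
\end{rem}

\section{Nonnegative Chow Quotient: algebro-geometric approach}
\label{sec:alg}

\subsection{Projection to a toric Chow quotient}
Let $\TT$ be the quotient of the open torus of $\PP^A$ by the image of $T$,
and let $Y$ be the Chow quotient of $\PP^A$ by $T$. We recall its description
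from \cite{KSZ1}, \cite{KSZ2} and \cite[Chapter 8, \S 3]{GKZ}. The variety
$Y$ contains $\TT$ as a dense orbit, and its normalization
$\nu:\widetilde Y\to Y$ is the toric variety of the secondary fan. The
$\TT$-orbits of both $Y$ and $\widetilde Y$ are indexed by the regular
subdivisions $\cS$. If a cycle belongs to the orbit indexed by $\cS$, then
the supports of its points are exactly the cells of $\cS$.

\begin{lem}\label{lem:pi}
There is a finite morphism $\pi:\Ch(X)\to Y$ such that
$\pi[\overline{Tx}]=[\overline{Tp(x)}]$ for $x\in X^\circ$, and
$|\pi(q)|=p(|q|)$ for all $q$. In particular, $\cS(q)$ is the regular
subdivision indexing the orbit of $\pi(q)$.
\end{lem}

\begin{proof}
The Chow form of $q$ is a polynomial in $r+1$ linear forms on $V$, which
vanishes exactly when they have a common zero on $|q|$. Restrict it to linear
forms in the span of the $p_u$, $u\in A$. The restriction vanishes exactly
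when the forms have a common zero on the $r$-dimensional set $p(|q|)$, so it
is not identically zero. Thus restriction of Chow forms is a linear
projection $\pi$ without base points on $\Ch(X)$, hence a finite morphism.

For $q=[\overline{Tx}]$, the restricted form has the same zeros and the same
degree as the Chow form of $\overline{Tp(x)}$ (see the proof of Lemma
\ref{lem:cont}), so the two are proportional. It follows that $\pi$ maps into
$Y$. Finally, the zero set of a Chow form determines the underlying set of
the cycle, so $|\pi(q)|=p(|q|)$.
\end{proof}

Let $Q=(\C^*)^m/\overline T$. By Proposition \ref{prop:chart}, $X^\circ/T$ is
the open subset $Q^\circ\subset Q$ on which no $f_u$ vanishes. The map $p$
induces
$$j:Q^\circ\to\TT,\qquad y\mapsto(f_u(y))_{u\in A}.$$
The homomorphism $\TT\to Q$ given by $(z_u)\mapsto(z_{u_k}/z_e)_k$ is a left
inverse of $j$. It acts on cocharacters by $\lambda$, and we denote it by the
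same letter.

Let $\overline Q$ be the closure of $j(Q^\circ)$ in $\widetilde Y$. Both
$\Ch(X)$ and $\overline Q$ are finite and birational over the closure of
$j(Q^\circ)$ in $Y$. Hence \emph{they have the same normalization}, which we
denote by $\widetilde{\Ch}(X)$.

\subsection{The toric model}
Let $Z$ be the projective toric variety with torus $Q$ defined by the normal
fan of $P$. For a Bruhat subdivision $\cS$, let $U_\cS\subset Z$ be the
affine chart of the cone $\sigma_\cS$, and let $O_\cS$ be its closed orbit.
The closure $Z_{\ge0}$ of the positive part of $Q$ is compact. Its points in
$O_\cS$ are the limits of the curves $ct^\xi$, with $c$ positive and $\xi$ in
the relative interior of $\sigma_\cS$ (see \cite[Chapters 2 and 4]{Fu}).

Since $\phi_u$ is linear on $\sigma_\cS$, there is an exponent $\mu_u$ of
$f_u$ such that $\phi_u=\langle\mu_u,\cdot\,\rangle$ on $\sigma_\cS$. Write
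\begin{equation}\label{eq:factor}
f_u=y^{\mu_u}g_u .
\end{equation}
All exponents of $g_u$ are nonnegative on $\sigma_\cS$, so $g_u$ is a regular
function on $U_\cS$. Another choice of $\mu_u$ changes it by a unit, and the
$\mu_u$ chosen for a cone also serves for its faces. Hence the following
makes sense.

\begin{defn}
$Z^\circ\subset Z$ is the open subset given in each chart $U_\cS$ by
$g_u\ne0$ for all $u\in A$.
\end{defn}

Note that $Z^\circ\cap Q=Q^\circ$.

\begin{thm}\label{thm:toric}
The points of $\widetilde{\Ch}(X)$ whose subdivision is a Bruhat subdivision
form an open subset, and the map $x\mapsto[\overline{Tx}]$ extends to an
isomorphism of $Z^\circ$ onto this subset. It sends $Z^\circ\cap O_\cS$ onto
the locus with subdivision $\cS$. Moreover, $Z^\circ$ contains $Z_{\ge0}$.
\end{thm}

\begin{proof}
Let $\widetilde Y^+\subset\widetilde Y$ be the open toric subvariety defined
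by the subfan of Bruhat subdivisions. By Lemma \ref{lem:pi}, the set in
question is the preimage of $\overline Q\cap\widetilde Y^+$ under the
normalization map. So it is open. Since $Z^\circ$ is normal, the first
statement will follow once we show that $j$ extends to an isomorphism from
$Z^\circ$ onto $\overline Q\cap\widetilde Y^+$.

We first extend $j$. Fix $\cS$ and use \eqref{eq:factor}. The monomial map
$y\mapsto(y^{\mu_u})_{u}$ is $T$-equivariant, so it gives a homomorphism
$Q\to\TT$. On $\sigma_\cS$, the induced map of cocharacters is $\phi$. By
Theorem \ref{thm:fan}, the homomorphism extends to a toric morphism
$U_\cS\to\widetilde Y^+$ that sends $O_\cS$ into the orbit indexed by $\cS$.
Now $j$ is obtained from this morphism by acting with $(g_u)_u$, which is a
regular map $Z^\circ\cap U_\cS\to\TT$. Hence $j$ extends over
$Z^\circ\cap U_\cS$, and the extension still sends $Z^\circ\cap O_\cS$ into
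the orbit indexed by $\cS$. The extensions agree on $Q^\circ$, so they glue
to a morphism
$$j:Z^\circ\to\overline Q\cap\widetilde Y^+ .$$

Next, $\lambda(C_\cS)=\sigma_\cS$, so $\lambda$ extends to a toric morphism
$\widetilde Y^+\to Z$. The composite $\lambda\circ j$ is the inclusion of
$Z^\circ$ in $Z$, because it is so on $Q^\circ$. Therefore $j$ is a locally
closed embedding.

It remains to show that $j$ is onto. A point
$b\in\overline Q\cap\widetilde Y^+$ is the limit at $t=0$ of $j(y(t))$ for
some $y(t)\in(\C((t))^*)^m$ with all $f_u(y(t))\ne0$. Let $h(u)$ be the order
of $f_u(y(t))$, and let $\xi=\lambda(h)$ be the vector of orders of $y(t)$.
The point $b$ lies in the orbit indexed by $\cS=\cS(h)$, so $\cS$ is a Bruhat
subdivision. By Proposition \ref{prop:graph}, $h=\phi(\xi)$. Since
$\xi\in\sigma_\cS$, the curve $y(t)$ has a limit $a$ in $U_\cS$, and by
\eqref{eq:factor} each $g_u(y(t))$ has order $h(u)-\phi_u(\xi)=0$. Thus
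$a\in Z^\circ$ and $j(a)=b$. This proves the first two statements.

For the last one, take a point $\lim_{t\to0}ct^\xi$ of $Z_{\ge0}\cap O_\cS$.
The value of $g_u$ there is $c^{-\mu_u}$ times the coefficient of
$t^{\phi_u(\xi)}$ in $f_u(ct^\xi)$. This coefficient is positive, since
$h_{c,\xi}=\phi(\xi)$.
\end{proof}

\begin{rem}
In particular, along the locus of Bruhat subdivisions the normalized Chow
quotient has only toric singularities. There it is Cohen--Macaulay, and every
stratum is smooth, irreducible and rational.
\end{rem}

\section{Nonnegative Chow Quotient: topological approach}

\subsection{The polytope}\label{sec:top}
We now return from the normalization to the Chow quotient itself.

\begin{thm}\label{thm:top}
Let $X$ be a Schubert variety in $G/B$, for instance $G/B$ itself. There is a
homeomorphism from $\Ch(X)_{\ge0}$ onto the polytope $P$ which carries the
strata onto the relative interiors of the faces. The subdivisions that occur
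on $\Ch(X)_{\ge0}$ are exactly the Bruhat subdivisions. In particular,
$\Ch(X)_{\ge0}$ is a closed ball of dimension $m-r$, and its strata form a
regular CW complex.
\end{thm}

\begin{proof}
Compose the isomorphism of Theorem \ref{thm:toric} with the normalization map
to get $\theta:Z^\circ\to\Ch(X)$. On a dense open subset of $Q^\circ$ it is
the map $x\mapsto[\overline{Tx}]$, and by Lemma \ref{lem:cont} it is so on
all of $Q^\circ$. The positive part of $Q$ is the image of $X_{>0}$, and its
closure $Z_{\ge0}\subset Z^\circ$ is compact. Hence
$\theta(Z_{\ge0})=\Ch(X)_{\ge0}$.

We claim that $\theta$ is injective on $Z_{\ge0}$. We have
$\pi\circ\theta=\nu\circ j$. The map $j$ is injective, and it sends
$Z_{\ge0}$ into $\widetilde Y_{\ge0}$ because the $f_u$ are positive. So it
is enough to see that $\nu$ is injective on $\widetilde Y_{\ge0}$. The map
$\nu$ is finite, equivariant, and bijective on the set of orbits. On each
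orbit it is therefore a homomorphism of tori with finite kernel. The points
of $\widetilde Y_{\ge0}$ in that orbit form its group of positive points,
which has no torsion. This proves the claim.

Thus $\theta$ is a homeomorphism from $Z_{\ge0}$ onto $\Ch(X)_{\ge0}$, and by
Theorem \ref{thm:toric} it takes $Z_{\ge0}\cap O_\cS$ onto the stratum of
$\cS$. Finally, the moment map identifies $Z_{\ge0}$ with $P$, and
$Z_{\ge0}\cap O_\cS$ with the relative interior of the face whose normal cone
is $\sigma_\cS$ (\cite[\S 4.2]{Fu}).
\end{proof}

\begin{exmp}
Let $G$ have rank two, with $|W|=2k$, and let $X=G/B$. Then $\Pi$ is a
polygon as in Lemma \ref{lem:polygon}. Every dissection of a polygon is
regular. By Proposition \ref{prop:graph}, a Bruhat subdivision is therefore a
choice, for each $1\le i\le k-2$, of $a_ib_{i+1}$, of $a_{i+1}b_i$, or of
neither. So $\Ch(X)_{\ge0}$ is a cube of dimension $k-2$. It is a segment for
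$A_2$, a square for $B_2$, and a four-dimensional cube for $G_2$.
\end{exmp}

\subsection{Grassmannians}
For $\Gr(k,n)$, Arkani-Hamed, Lam and Spradlin construct a morphism from an
open subset of the Chow quotient to an open subset of a toric variety, and
show that it is a homeomorphism on the nonnegative parts. Our argument gives
an algebraic version of this.

\begin{thm}
The open subset of the normalized Chow quotient of $\Gr(k,n)$ on which the
subdivision consists of positroid polytopes is isomorphic to an open subset
of a projective toric variety.
\end{thm}

\begin{proof}
In \S\ref{sec:fan} and \S\ref{sec:alg} we used three things: that $p$ is a
linear projection without base points whose weights are the vertices of
$\Pi$; the torus chart, on whose positive part the $f_u$ are positive; and a
class of subdivisions satisfying Lemma \ref{lem:limit} and Theorem
\ref{thm:rigid}. For the Grassmannian, let $p$ be the Pl\"ucker embedding,
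and let $p_{u_0},\dots,p_{u_m}$ be a cluster of Pl\"ucker coordinates. This
gives the required chart \cite{Sc}. Take the class of regular subdivisions
into positroid polytopes. Lemma \ref{lem:limit} holds with the same proof,
since positroids are by definition the supports of nonnegative points.

As for rigidity, a function $h$ inducing such a subdivision satisfies
$$h(Sac)+h(Sbd)=\min\{h(Sab)+h(Scd),\ h(Sad)+h(Sbc)\}$$
for all $a<b<c<d$ outside a $(k-2)$-subset $S$ (\cite{ALS}). Every Pl\"ucker
coordinate is reached from the given cluster by a sequence of three-term
exchanges, each replacing $Sac$ by $Sbd$ or conversely (\cite{OPS}). So $h$
is determined by its values on the cluster.
\end{proof}

\subsection{Partial flag varieties}
Let now $X=G/P'$ be a partial flag variety, with parabolic subgroup
$P'\supset B$. We use the following description of its nonnegative part
(\cite{Ri1}, \cite{Ri2}). For $u$ minimal in $uW_{P'}$ and $v\le u$, the cell
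$\cR_{v,u}$ projects homeomorphically to a cell $\cR'_{v,u}\subset X$. These
cells partition $X_{\ge0}$, and they lie in pairwise disjoint $T$-stable
subvarieties. The closure of $\cR'_{v,u}$ contains $\cR'_{v',u}$ whenever
$v\le v'\le u$.

The nonnegative Chow quotient is defined as before. However, a cell is no
longer determined by the support of its points, so the strata should record
cells rather than supports. Define the \emph{type} of $q\in\Ch(X)_{\ge0}$ to
be the set of cells that meet the open orbit of some component of $q$, and
stratify $\Ch(X)_{\ge0}$ by type. For $G/B$ and for Grassmannians, this is
the stratification by subdivisions.

\begin{thm}\label{thm:partial}
Let $X$ be the variety of flags $V_2\subset V_5\subset\C^7$. There is no
homeomorphism from $\Ch(X)_{\ge0}$ onto a polytope that carries the strata
onto the relative interiors of the faces.
\end{thm}

\begin{proof}
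Here $W_{P'}=S_2\times S_3\times S_2$. The longest of the minimal coset
representatives is $w=6734512$, of length $16$. Put $v_0=s_3s_4s_3=1254367$.
By the tableau criterion, a permutation $u$ lies in $[v_0,w]$ exactly when
$u(1)\ne7$, $u(7)\ne1$, and each of the sets $\{u(1),u(2),u(3)\}$ and
$\{u(5),u(6),u(7)\}$ meets both $E=\{1,2,3\}$ and $F=\{5,6,7\}$.

We claim that every coset of $W_{P'}$ meets $[v_0,w]$. A coset is an ordered
partition $(I,M,J)$ of $\{1,\dots,7\}$ into sets of sizes $2,3,2$. List $I$
and $J$ increasingly. Each of them misses at most one of $E$ and $F$. If one
of them misses $E$, then $M$ meets $E$, and if both do, then $M=E$. The same
holds for $F$. So we can choose distinct elements $u(3),u(5)\in M$ with the
required property, which proves the claim.

By Proposition \ref{prop:support}, for $v\le v_0$ the cell $\cR'_{v,w}$
therefore lies in the open set $X^\circ$ where no Pl\"ucker coordinate of
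$V_2$ or $V_5$ vanishes. Lemma \ref{lem:cont} holds on $X^\circ$, with the
extremal coordinates of the weight $\omega_2+\omega_5$. Indeed, the
differences of the extremal weights generate the root lattice, so $p$ is
injective on each orbit in $X^\circ$, and these orbits have dimension $6$.

Let $v\le v_0$. By continuity, $[\overline{Tx}]$ belongs to $\Ch(X)_{\ge0}$
for each $x\in\cR'_{v,w}$, and its type is $\{\cR'_{v,w}\}$. Conversely, a
cycle of this type contains such an orbit closure, and equals it because the
degrees agree. Hence the image $\Theta_v$ of $\cR'_{v,w}$ is a stratum, of
dimension $10-\ell(v)$. The stratum $\Theta_e$ is dense. The two distinct
strata $\Theta_{s_3s_4}$ and $\Theta_{s_4s_3}$ have codimension two, and both
lie in the closure of $\Theta_{s_3}$ and in the closure of $\Theta_{s_4}$.
But two facets of a polytope have at most one common face of codimension two.
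\end{proof}

\begin{rem}
This theorem concerns the stratification. We do not know whether
$\Ch(G/P')_{\ge0}$ is always a closed ball.
\end{rem}

\end{document}
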